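\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\soc}{soc}

\title[Patching isomorphisms for integral group rings]{Patching isomorphisms for integral group rings of soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C05; Secondary 16S34, 20D10}
\keywords{Integral Group Rings, Isomorphism Problem, Regular Orbits}

\begin{document}

\begin{abstract}
We prove that a finite group with abelian Sylow subgroups is determined by its integral group ring if it has odd order or derived length at most three. We also show that the integral group ring determines every finite soluble group modulo a fixed term of its Fitting series; for groups of odd order the second term suffices.
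\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The isomorphism problem, which goes back to Higman, asks whether $\Z[G]\cong\Z[G^*]$ implies $G\cong G^*$. The answer is positive for metabelian groups, by a theorem of Whitcomb, and for nilpotent groups (see \cite{rs}). Hertweck's counterexample \cite{h01} has even order and derived length four. The cases of odd order and of derived length three are posed as \cite[Problem 1]{survey}.

Now let $G$ be soluble, with Fitting series $F(G)=F_1(G)\le F_2(G)\le\cdots$. A ring isomorphism gives, for each prime, an isomorphism between certain quotients of $G$ and $G^*$, and the difficulty lies in patching these together. The main theorem of this paper carries out the patching in both of the cases above when the Sylow subgroups are abelian. Without that hypothesis, the same method shows that a failure of the isomorphism problem is confined to a bounded part of the Fitting series.

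\begin{theorem}\label{main}
Let $G$ be a finite soluble group with abelian Sylow subgroups. Suppose that $G$ has odd order or derived length at most three. If $\Z[G]\cong\Z[G^*]$, then $G\cong G^*$.
\end{theorem}

\begin{corollary}\label{cubefree}
Every group of cube-free order is determined by its integral group ring.
\end{corollary}

\begin{theorem}\label{fitting}
There is an absolute constant $c$ such that, for every finite soluble group $G$ and every group $G^*$ with $\Z[G]\cong\Z[G^*]$, we have
\[
G/F_c(G)\cong G^*/F_c(G^*).
\]
If $G$ has odd order, then this holds with $c=2$.
\end{theorem}

\begin{remark}
The problem was known to have a positive answer for abelian-by-nilpotent, nilpotent-by-abelian, Frobenius and $2$-Frobenius groups (see \cite[\S3]{survey}). The soluble groups in these classes have bounded Fitting length. The $F^*$-theorem of Roggenkamp and Scott (see \cite{hk}) allows arbitrary Fitting length, but requires $F(G)$ to have prime power order. The odd order case of Theorem \ref{main} has neither restriction, and we know of no earlier bound of the kind given by Theorem \ref{fitting}.
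\end{remark}

\begin{remark}
The closest earlier work is that of Kimmerle and Roggenkamp \cite{kr}, who approach the problem by patching isomorphisms between the quotients $G/O_{p'}(G)$. The use of Weiss's theorem \cite{weiss} in Section \ref{local} is standard, and Corollary \ref{pair} is a weak form of the $F^*$-theorem. What is added here is the use of regular orbits to make the isomorphisms at different primes compatible.
\end{remark}

\begin{remark}
Under the hypotheses of Theorem \ref{main} we do not claim that $G$ and $G^*$ are conjugate in $\mathbb{Q}[G]$. That stronger statement, the second Zassenhaus conjecture, can fail for groups with abelian Sylow subgroups (see \cite{h02}).
\end{remark}

\begin{remark}
We do not decide \cite[Problem 1]{survey} for arbitrary Sylow subgroups, and our proof does not cover groups with abelian Sylow subgroups of even order and derived length at least four. Hertweck's example shows that $c\ge1$; we do not know whether $c=1$ is possible.
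\end{remark}

\begin{proof}[Proof of Corollary \ref{cubefree}]
Suppose first that $G$ is soluble. Its Sylow subgroups are abelian, so $F(G)$ is abelian and self-centralising. The group induced by $G$ on $O_p(G)$ is either abelian or a $p'$-subgroup of $\mathrm{GL}_2(\F_p)$. Soluble groups with abelian Sylow subgroups are monomial, so in both cases it is metabelian. Hence $G$ has derived length at most three, and Theorem \ref{main} applies.

If $G$ is not soluble, then $G=S\times L$ with $S$ simple and $L$ soluble (see \cite{de}). The normal subgroup correspondence recalled below gives $G^*=S^*\times L^*$ with $\Z[S]\cong\Z[S^*]$ and $\Z[L]\cong\Z[L^*]$. Thus $L\cong L^*$, and $S\cong S^*$ by \cite{klst}.
\end{proof}

\section{Isomorphisms at One Prime}\label{local}

From now on $G$ is finite and soluble, and we identify $\Z[G]$ with $\Z[G^*]$ in a way that preserves augmentation. We assume the following standard facts (see \cite[Chapter III]{sehgal}). The two groups have the same class sums. There is a lattice isomorphism $N\mapsto N^*$ between their normal subgroups such that the elements of $N$ and of $N^*$ have the same sum, $\Z[G/N]=\Z[G^*/N^*]$, and $[M,N]^*=[M^*,N^*]$. In particular, $F_i(G)^*=F_i(G^*)$.

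For $D\trianglelefteq G$, let $\wh D$ be the $G$-module of linear characters of $D$, written additively. Isomorphisms of groups act on characters by transport of structure. A submodule $L\le\wh D$ has the form $\wh{D/N}$, and we put $L^*=\wh{D^*/N^*}$. Then $C_G(L)^*=C_{G^*}(L^*)$. Subscripts $p$ and $p'$ denote $p$-parts and $p'$-parts.

Let $e_\lambda$ be the idempotent of $\lambda\in\wh D$. For $\lambda^*\in\wh{D^*}$, write
\[
\lambda\sim\lambda^*\quad\text{if}\quad e_\lambda\,\mathbb{C}[G]\,e_{\lambda^*}\ne0 .
\]
The orbit sums of the $e_\lambda$ are the primitive idempotents of $\mathbb{C}[D/D']^G$. This algebra is spanned by class sums, so it is the same for both groups. Hence $\sim$ is a bijection between the $G$-orbits in $L$ and the $G^*$-orbits in $L^*$. It is compatible with inflation and with restriction to smaller normal subgroups of $G$. If a restriction is injective on $L$, then $\sim$ can be tested after restricting, and we identify $L$ with its image. In particular, if $L$ is a direct sum of submodules, then related elements have related components.

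An isomorphism of abelian groups $\theta:L\to L^*$ is \emph{admissible} if $\lambda\sim\theta\lambda$ for all $\lambda\in L$. It then maps each submodule $U$ onto $U^*$.

For any finite $G$-module $L$, let $\Gamma(L)$ be the group of automorphisms of the abelian group $L$ that preserve every $G$-orbit. Two admissible isomorphisms differ by an element of $\Gamma(L)$. An element of $L$ is \emph{regular} if its stabiliser in $\Gamma(L)$ is trivial, and $L$ is \emph{rigid} if it has a regular element. In that case $\Gamma(L)=G/C_G(L)$.

Fix a prime $p$ and an embedding $\overline{\mathbb{Q}}\subset\overline{\mathbb{Q}}_p$. Let $\mathcal O$ be obtained from $\Z_p$ by adjoining the $|G|_{p'}$-th roots of unity, and let $k$ be its residue field.

\begin{proposition}\label{grading}
Let $A$ be an abelian normal $p$-subgroup of $G$. For each isomorphism $\theta:A\to A^*$, let $M_\theta$ be the image in $k[G/A]$ of
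\[
\{m\in\mathcal O[G] \mid am=m\theta(a)\text{ for all }a\in A\}.
\]
\begin{enumerate}
\item[(i)] We have $k[G/A]=\bigoplus_\theta M_\theta$, and $xM_\theta y^{-1}=M_{y\theta x^{-1}}$ for $x\in G$ and $y\in G^*$, acting on $A$ and $A^*$ by conjugation.
\item[(ii)] Let $B$ be a normal $p'$-subgroup of $G$. Let $\psi+\chi\in\wh A\oplus\wh B$ and $\psi^*+\chi^*\in\wh{A^*}\oplus\wh{B^*}$. Then $\psi+\chi\sim\psi^*+\chi^*$ if and only if there is $\theta$ with $\theta\psi=\psi^*$ and $e_\chi M_\theta e_{\chi^*}\ne0$.
\end{enumerate}
In particular, $\theta$ is admissible on $\wh A$ whenever $M_\theta\ne0$.
\end{proposition}

\begin{proof}
Weiss's theorem \cite[Theorem 2]{weiss} says that a $\Z_p$-lattice for a finite $p$-group is a permutation lattice if it is free over a normal subgroup whose fixed points form a permutation lattice. Let $A\times A^*$ act on $\Z_p[G]$ by left and right multiplication. This lattice is free over $A$ and over $A^*$, and the two groups have the same fixed points. So it has a permutation basis, on which $A$ and $A^*$ act freely with the same orbits. Orbit representatives $m_i$ form a basis over $\Z_p[A]$, and $am_i=m_i\theta_i(a)$ for certain isomorphisms $\theta_i:A\to A^*$.

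Let $m=\sum c_im_i$, with $c_i$ in the local ring $\mathcal O[A]$, satisfy $am=m\theta(a)$ for all $a$. Then $ac_i=c_i\theta_i^{-1}(\theta(a))$, so $c_i$ can be a unit only if $\theta_i=\theta$. Thus $M_\theta$ is spanned by the images of those $m_i$ with $\theta_i=\theta$. This gives the direct sum in (i), and the other formula is immediate.

Suppose that $e_\chi M_\theta e_{\chi^*}\ne0$. As $B$ centralises $A$, there is $m=e_\chi me_{\chi^*}$ with $am=m\theta(a)$ and with non-zero image in $k[G/A]$. It generates a free $\mathcal O[A]$-module, so $e_\psi m=me_{\theta\psi}$ is non-zero. Hence $\psi+\chi\sim\theta\psi+\chi^*$.

Conversely, suppose that $\psi+\chi\sim\psi^*+\chi^*$. Then $e_\chi\mathcal O[G]e_{\chi^*}$ is a non-zero $\mathcal O[A]$-summand of $\mathcal O[G]$. By Nakayama's lemma, $e_\chi M_\theta e_{\chi^*}\ne0$ for some $\theta$. So $\psi+\chi\sim\theta\psi+\chi^*$, and some $y\in G^*$ fixes $\chi^*$ and takes $\theta\psi$ to $\psi^*$. Now replace $\theta$ by $y\theta$.
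\end{proof}

Applying (ii) modulo the kernel of $L$ gives the following.

\begin{corollary}\label{linear}
Let $L\le\wh D$, and let $\lambda\in L$ and $\lambda\sim\lambda^*$. Then there is an admissible $\theta:L_p\to L_p^*$ such that $\theta\lambda_p=\lambda_p^*$ and $\psi+\lambda_{p'}\sim\theta\psi+\lambda^*_{p'}$ for all $\psi\in L_p$.
\end{corollary}

\begin{corollary}\label{pair}
Let $L\le\wh D$ have $p$-power order and let $C=C_G(L)$. Then there are an isomorphism $w:G/C\to G^*/C^*$ and a $w$-equivariant admissible $\theta:L\to L^*$ such that, for all $N\trianglelefteq G$ containing $C$,
\begin{enumerate}
\item[(i)] $w(N/C)=N^*/C^*$; and
\item[(ii)] if $p\nmid|G:C|$, then $w$ is admissible on $\wh{N/C}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $L=\wh A$ as in Proposition \ref{grading}. Left multiplication by $C$ preserves each $M_\theta$, so $k[G/C]$ is the direct sum of their images $\overline M_\theta$. As $G/C$ permutes the indices freely, the non-zero summands form one orbit and have dimension one. Choose one of them, say $\overline M_\theta=ku$. Then $u$ is a unit.

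For $y\in G^*/C^*$ we have $0\ne uy\in\overline M_{y^{-1}\theta}$. So $y\theta=\theta x$ for some $x\in G/C$, and $uy\in kxu$. Taking augmentations gives $uy=xu$. Put $w(x)=u^{-1}xu$. Projecting to $k[G/N]$ gives (i). In (ii), the element $e_\lambda u=ue_{w\lambda}$ of $k[G/C]$ is non-zero, and hence $\lambda\sim w\lambda$.
\end{proof}

We call such a $(w,\theta)$ a \emph{local pair} for $L$. Its \emph{translates}, obtained by composing both maps with the action of an element of $G^*$, are again local pairs. If $L$ is rigid, then every admissible isomorphism on $L$ belongs to a local pair.

\section{Patching along Regular Orbits}

In this section, we show that orbits with small stabilisers make the local pairs at different primes fit together.

\begin{proposition}\label{patch}
Let $L\le\wh D$. For each prime $p$, let $\Delta_p$ be a normal subgroup of $\Gamma(L_p)$ containing the stabilisers of the points of some orbit $O_p$. Let $K_p$ be the preimage of $\Delta_p$ in $G$, and let $K=\bigcap_pK_p$. Then there are local pairs $(w_p,\theta_p)$ for the $L_p$ and an isomorphism $w:G/K\to G^*/K^*$ inducing the same map as $w_p$ on each $G/K_p$. If all $\Delta_p$ are trivial, then moreover $\lambda\sim\sum_p\theta_p\lambda_p$ for all $\lambda\in O:=\prod_pO_p$.
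\end{proposition}

\begin{proof}
Choose any local pairs and use them to identify $L^*$ with $L$. Let $Q=\prod_p\Gamma(L_p)/\Delta_p$. The images of $G$ and $G^*$ in $Q$ are $\overline G\cong G/K$ and $\overline G{}^*\cong G^*/K^*$. Both project onto each factor, being transitive on each $O_p$. By hypothesis there is a map $u:O\to Q$ that is equivariant for $\prod_p\Gamma(L_p)$.

If $\lambda\in O$ and $\lambda\sim\lambda^*$, then $\lambda^*\in O$, and the coset
\[
\delta(\lambda)=\overline G{}^*\,u(\lambda^*)\,u(\lambda)^{-1}
\]
depends only on $\lambda$. The map $\theta$ of Corollary \ref{linear} now lies in $\Gamma(L_p)$, so $\delta(\lambda)$ does not change when $\lambda_p$ alone is varied. As this holds for every $p$, the function $\delta$ is constant, say $\delta=\overline G{}^*g$.

On the other hand, $\delta(x\lambda)=\delta(\lambda)\bar x^{-1}$ for $x\in G$. Thus $g\overline Gg^{-1}\le\overline G{}^*$, with equality since the orders agree. Let $w$ be conjugation by $g$, and translate the pair at $p$ by an element of $G^*$ with image $g_p$. Both assertions follow.
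\end{proof}

\begin{corollary}\label{frame}
Let $K\trianglelefteq G$ and $W\le\wh K$. Suppose that $C_G(W)=K$ and that each $W_p$ is rigid. Then there is an isomorphism $w:G/K\to G^*/K^*$ such that, for every $L\le\wh K$ with $L\cap W=0$, there is a $w$-equivariant admissible isomorphism on $W\oplus L$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{patch} to $W$ with all $\Delta_p$ trivial, and put $\theta=\bigoplus_p\theta_p$. Let $\psi\in O$ and $\lambda\in L$. The stabiliser of $\theta\psi$ is $K^*$, so there is a unique $\lambda^*\in L^*$ with $\psi+\lambda\sim\theta\psi+\lambda^*$.

Apply Corollary \ref{linear} to this relation. The resulting map takes $L_p$ onto $L_p^*$, and it equals $\theta$ on $W_p$ because $\psi_p$ is regular. Hence $\lambda^*$ is independent of $\psi_p$, its $p'$-part is independent of $\lambda_p$, and $\lambda_p\mapsto\lambda_p^*$ is an isomorphism. As $p$ is arbitrary, $\lambda\mapsto\lambda^*$ is an isomorphism independent of $\psi$. It is $w$-equivariant by uniqueness. Finally, the same application of Corollary \ref{linear} allows us to replace $\psi_p$ by any element of $W_p$, one prime at a time.
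\end{proof}

\section{Existence of Regular Orbits}

We now construct the orbits needed for patching. Suppose that $G$ transitively permutes the summands of a finite vector space $V=\bigoplus_{\omega\in\Omega}V_\omega$. These are the maximal subspaces contained in their union, so $\Gamma(V)$ permutes them too. The stabiliser of $\omega$ acts on $V_\omega$ through $\Gamma(V_\omega)$, formed with respect to $G_\omega$.

\begin{proposition}\label{bounded}
There is an absolute constant $d$ with the following property. Let $V$ be a finite irreducible $G$-module, and let $H$ be the image of $G$ in $\Gamma(V)$. Then some normal subgroup $\Delta$ of $\Gamma(V)$ contains the stabiliser of a vector and is such that $\Delta\cap H$ has derived length at most $d$.
\end{proposition}

\begin{proof}
We begin with two observations.

(a) Given a decomposition as above and six $H_\omega$-orbits in $V_\omega$, there is a vector with components in the translates of these orbits whose stabiliser in $\Gamma(V)$ fixes every $\omega$. To see this, regard the orbits as colours. By \cite[Theorem 1.2]{seress}, a soluble permutation group admits a colouring with five colours that only the identity preserves. Let $v$ realise such a colouring of $\Omega$, and let $\gamma v=v$. Change the component at $\omega$ to the sixth colour, obtaining $v'$, and write $\gamma v'=hv'$ with $h\in H$. Then $h\omega=\gamma\omega$, and $h$ preserves the original colouring. So $\gamma\omega=\omega$.

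(b) Let $U$ be an $H$-stable spanning set of any faithful $H$-module $V$. All but at most $|H||U|^2\max_{h\ne1}|C_V(h)|$ vectors $v$ satisfy $hv-v\notin U-U$ for all $h\ne1$. Such a $v$ is regular: if $\gamma v=v$ and $u\in U$, then $v+\gamma u=h(v+u)$ forces $h=1$ and $\gamma u=u$.

If $H$ is a primitive soluble linear group, then there are integers $q\ge2$ and $e$ such that
\[
|V|\ge q^e,\qquad |H|\le q^2e^{13/2},\qquad |C_V(h)|\le|V|^{3/4}\ \text{ for }h\ne1,
\]
and the derived length of $H$ is bounded in terms of $e$ (see \cite[Theorem 2.2 and Lemma 2.4]{yang} and \cite[Theorem 3.5]{mw}). By (b), there is a constant $d_0$ such that $\Gamma(V)$ has six regular orbits whenever this derived length exceeds $d_0$. Similarly, a primitive soluble permutation group of degree $n$ has order at most $n^{13/4}$ (see \cite[Corollary 3.6]{mw}), and its non-identity elements fix at most $2^{3n/4}$ subsets. So $\Gamma(\F_2^n)$ has six regular orbits whenever $n$ exceeds a constant $n_0$.

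Now choose the decomposition of $V$ so that the group induced by $H_\omega$ on $V_\omega$ is primitive. If its derived length exceeds $d_0$, then $V$ is rigid by (a). So assume that it does not. If $|\Omega|\le4$, take $\Delta=\Gamma(V)$.

Otherwise let $X\subseteq\Omega$ be minimal among the blocks for $H$ of size at least five. Its stabiliser primitively permutes $n$ sub-blocks, each of size at most four. We apply (a) to the coarser decomposition of $V$ given by the translates of $X$. If $n\le n_0$, use the orbits of six vectors with $0,1,\dots,5$ non-zero components, and let $\Delta$ be the kernel of the action on the blocks. If $n>n_0$, use six vectors whose supports, as sets of sub-blocks, lie in distinct regular orbits of $\Gamma(\F_2^n)$. An element of $\Gamma(V)$ fixing $X$ permutes its sub-blocks by an element of $\Gamma(\F_2^n)$, so we can let $\Delta$ be the kernel of the action on all sub-blocks. In both cases the derived length of $\Delta\cap H$ is bounded.
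\end{proof}

For the rest of this section, $G$ and all modules have odd order. Then no non-zero vector is conjugate to its negative. As in Wielandt's treatment of $2$-closures, it follows that $\Gamma(V)$ has no involution; it therefore has odd order and is soluble. By \cite[Corollary 1]{gluck}, a permutation group of odd order has a subset with trivial stabiliser. We use this by way of a familiar device (compare \cite{espuelas}): if the group induced by $\Gamma(V)$ on $V_\omega$ has a regular orbit, then $V$ is rigid. Indeed, choose all components in the translates of that orbit and change their signs on such a subset of $\Omega$.

Call a rigid module $W$ \emph{strongly rigid} if, for each $J\trianglelefteq G$ acting non-trivially, it has a rigid quotient $W/Z$ such that $Z$ contains every $v$ with $[v,J,J]=0$, and some $G$-stable generating set of $W$ maps injectively to $W/Z$. A rigid irreducible module is strongly rigid, with $Z=0$.

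\begin{proposition}\label{monomial}
Let $r\ge5$ be prime, and let $W$ be an $\F_r[G]$-module that is a direct sum of lines permuted transitively by $G$. Then $W$ is strongly rigid.
\end{proposition}

\begin{proof}
By the device above, $W$ is rigid. Shrinking $J$, we may assume that it acts through a non-trivial abelian group. Let $Z=\{v \mid [v,J,J]=0\}$. If $W^J=0$, then $Z=0$ and we are done.

Otherwise the stabiliser in $J$ of each line acts trivially on it. The sum $W_X$ of the lines in a $J$-orbit is then the space of functions on a non-trivial abelian quotient $X$ of $J$. Moreover $Z=\bigoplus Z_X$, where $Z_X$ consists of the affine functions, that is, the sums of a constant and a homomorphism. A non-constant affine function takes all $r$ values, and $|X|\ge3$. Hence the given lines map to distinct lines of $W/Z$, and their union is the required generating set.

An element of $\Gamma(W/Z)$ stabilising $W_X/Z_X$ permutes these lines. So it lifts uniquely to a monomial transformation of $W_X$ preserving $Z_X$. The lift takes the function $1$ to an affine function without zeros, which must be constant. It is therefore the product $a\pi$ of a scalar and a permutation of $X$. The permutations that occur form a group of odd order; let $Y\subseteq X$ have trivial stabiliser in it.

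If $a1_{\pi Y}-1_Y$ is affine, then it is constant, since it takes at most four values. So $\pi$ preserves the partition $\{Y,X\setminus Y\}$. Having odd order, it fixes $Y$, and thus $\pi=1$ and $a=1$. We have found a regular orbit on $W_X/Z_X$, so $W/Z$ is rigid.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $V$ be an irreducible $\F_p[G]$-module and let $C=C_G(V)$.
\begin{enumerate}
\item[(i)] If $V$ is not rigid, then there are $T\trianglelefteq G$ containing $C$, with $T/C$ abelian, and a strongly rigid $W\le\wh{T/C}$ of prime exponent with $C_G(W)=T$.
\item[(ii)] The module $V^m$ is rigid for every $m\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Gamma=\Gamma(V)$ and $H=G/C$. As $\Gamma(V^m)$ preserves all submodules, it acts diagonally through $\Gamma$. So we may assume that $V$ is not rigid.

Write $V=\bigoplus_{\Omega}V_\omega$ so that the group $\Gamma_0$ induced by $\Gamma$ on $V_\omega$ is primitive. Then $\Gamma_0$ has no regular orbit. By \cite[Lemma 2.1]{espuelas}, a primitive linear group of odd order in odd characteristic has a regular orbit unless its Fitting subgroup is cyclic, in which case it is a one-dimensional semilinear group (see \cite[Corollary 2.3]{mw}). We may therefore identify each $V_\omega$ with $\F=\F_{p^f}$ so that
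\[
\Gamma\le(\mu\rtimes\mathcal G)\wr\mathrm{Sym}(\Omega),
\]
where $\mu$ and $\mathcal G$ are the odd parts of $\F^\times$ and $\mathrm{Gal}(\F/\F_p)$. Here $\mathcal G\ne1$, so $f\ge3$. By Zsigmondy's theorem there is a prime $r$ modulo which $p$ has order $f$. Then $r\ge5$ and $r\nmid f$, and $\mathcal G$ acts fixed-point-freely on the Sylow $r$-subgroup $R$ of $\mu$.

Let $B=\Gamma\cap(\mu\rtimes\mathcal G)^\Omega$ and $A=\Gamma\cap\mu^\Omega$. Choose $\varepsilon\in\{\pm1\}^\Omega\subset V$ whose set of negative coordinates has trivial stabiliser in the permutation group induced by $\Gamma$. Every vector in $\varepsilon\mu^\Omega$ then has its stabiliser in $B$, and $\Gamma_\varepsilon\le\mathcal G^\Omega$. Taking a second vector each of whose coordinates generates $\F$ proves (ii).

The abelian $r'$-group $B/A$ acts by affine maps on the largest $r$-quotient $Y$ of $\mu^\Omega/A$. By coprimality it has a fixed point, so this action is equivalent to its linear part. If the linear part were faithful, there would be a regular orbit on $Y$, and a vector of $\varepsilon\mu^\Omega$ lying over it would be regular for $\Gamma$. So $[R^\Omega,b]\le A$ for some $b\in B\setminus A$. This commutator contains one of the factors $R$, and by transitivity $R^\Omega\le A$.

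As $\Gamma=H\Gamma_\varepsilon$, the index $|\Gamma:H|$ is prime to $r$. So $H$ contains the normal $r$-subgroup $R^\Omega$. Let $T/C=H\cap A$, and let $W$ consist of its characters of order dividing $r$. Then $C_G(W)=T$, and Proposition \ref{monomial} applies.
\end{proof}

Write $C_V=C_G(V)$, and let $\mathcal V$ be the set of irreducible modules $V$ that are submodules of $\wh{C_V}$. By Gasch\"utz's theorem (see \cite[III.4.5]{huppert}), $F(G)/\Phi(G)$ is self-centralising in $G/\Phi(G)$ and is a direct product of complemented minimal normal subgroups. Each of these is a direct factor of its centraliser, so
\begin{equation}\label{gaschutz}
\textstyle F(G)=\bigcap_{V\in\mathcal V}C_V .
\end{equation}
This holds in even order as well. For $V\in\mathcal V$, let $(T_V,W_V)$ be $(C_V,V)$ if $V$ is rigid, and the pair given by Proposition \ref{dichotomy} otherwise. Put $K=\bigcap_VT_V$. Then $K$ contains $F(G)$, and $K/F(G)$ is abelian.

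\begin{proposition}\label{family}
Choose a minimal family $(T_i,W_i)$ of these pairs with $\bigcap_iT_i=K$, and let $W\le\wh K$ be the sum of the restrictions of the $W_i$. Then each primary part $W_p$ is rigid, and its centraliser is the intersection of those $T_i$ for which $W_i$ has exponent $p$. In particular, $C_G(W)=K$.
\end{proposition}

\begin{proof}
By minimality, $J_i=\bigcap_{j\ne i}T_j$ acts non-trivially on $W_i$. Let $W_i/Z_i$ be the corresponding rigid quotient. As $[J_i,T_i]\le K$, an element of $W_i$ that is trivial on $K$ is fixed by $J_i$. Suppose that $\sum\psi_i$ is trivial on $K$. Since $J_i$ fixes $\psi_j$ for $j\ne i$, the elements of $[\psi_i,J_i]$ are trivial on $K$. So $[\psi_i,J_i,J_i]=0$ and $\psi_i\in Z_i$.

Thus $W$ maps onto $\bigoplus_iW_i/Z_i$. Choose $v\in W_p$ mapping to a regular element of each summand of exponent $p$. An element of $\Gamma(W_p)$ fixing $v$ acts trivially on these summands. It then fixes the images of the given generating sets pointwise, and so is trivial. The generating sets also show that $C_G(W_i/Z_i)=T_i$, which gives the remaining assertions.
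\end{proof}

\section{Quotients by the Fitting Series}

\begin{proof}[Proof of Theorem \ref{fitting}]
Let $L=\wh{F(G)/\Phi(G)}$ and $C_p=C_G(L_p)$. Write $L_p$ as a direct sum of irreducible modules. Let $\Delta_p$ consist of the elements of $\Gamma(L_p)$ that act on each summand through the subgroup given by Proposition \ref{bounded}. Then Proposition \ref{patch} applies, and $K_p/C_p$ has derived length at most $d$.

Define $N_p$ by $N_p/C_p=F_d(G/C_p)$. As $K_p\le N_p$, the isomorphism $w$ takes the image of $N_p$ to that of $N_p^*$. Since $\bigcap_pC_p=F(G)$, we have $\bigcap_pN_p=F_{d+1}(G)$. This proves the first assertion with $c=d+1$.

Now let $|G|$ be odd. Take $K$ and $W$ as in Proposition \ref{family}, and $w$ as in Corollary \ref{frame}. An irreducible $U\le\wh K$ either lies in $W$ or meets it trivially, so $w(C_G(U)/K)=C_{G^*}(U^*)/K^*$. As $K/F(G)$ is abelian, $K\le F_2(G)$. By coprime action, the Sylow $p$-subgroup of $F_2(G)/K$ consists of the elements of $O_p(G/K)$ that centralise all irreducible $p'$-submodules of $\wh{K/F(G)}$. The same holds for $G^*$. Hence $w(F_2(G)/K)=F_2(G^*)/K^*$.
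\end{proof}

\section{Patching for Abelian Sylow Subgroups}

Henceforth the Sylow subgroups of $G$ are abelian. In this section, we reduce the construction of an isomorphism to a compatibility statement for characters.

For each prime $r$, the group $G$ has $r$-length at most one (see \cite[VI.6.6]{huppert}). Thus, with $R=O^{r'}(G)$, we have $G/O^r(R)=P\rtimes H$, where $P$ is an abelian $r$-group and $H$ is an $r'$-group. By the normal subgroup correspondence, the same holds for $G^*$. Put
\[
\textstyle\Lambda=\Lambda(G)=\bigoplus_r\Lambda_r,\qquad \Lambda_r=\wh P\le\wh R,\qquad \Sigma=\soc\Lambda .
\]
The following are standard consequences of coprime action.

The irreducible submodules of $\Lambda$ are the members of $\mathcal V$, and $\Lambda$ is the direct sum of its isotypic parts $\Lambda_V$, with socles $\Sigma_V$. If $V$ has exponent $r$, then $C_G(\Lambda_V)=C_V$ has index prime to $r$, and $\Lambda_V$ is a module over a block of $\Z_r[H]$. Such a block is a matrix ring over an unramified extension of $\Z_r$.

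For $N\trianglelefteq G$, we regard $\Lambda(G/N)$ as a submodule of $\Lambda$, and write $L[N]=L\cap\Lambda(G/N)$ for $L\le\Lambda$. Then
\[
\Lambda[M\cap N]=\Lambda[M]+\Lambda[N],\qquad \Lambda^N=\Lambda[N'].
\]
For $D\trianglelefteq G$, an element of $\Lambda_r^D$ extends uniquely to a character of $RD$ of $r$-power order. Restriction gives a surjection $\Lambda^D\to\wh D$ with kernel $\Lambda[D]$. This commutes with $L\mapsto L^*$, because the image of $L\le\Lambda_r^D$ has kernel $O^r(D)(D\cap\ker L)$ in $D$. In particular, $\Lambda_V$ is a submodule of $\wh{C_V}$.

\begin{proposition}\label{extend}
Let $N$ be an abelian normal subgroup of $G$, and let $w:G/N\to G^*/N^*$ be an isomorphism. Let $\beta:\Lambda\to\Lambda^*$ be a $w$-equivariant isomorphism that agrees with $w$ on $\Lambda[N]$. Then $w$ lifts to an isomorphism $G\to G^*$ inducing $\beta$, and the lift is unique up to conjugation by $N^*$.
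\end{proposition}

\begin{proof}
As $G$ is the fibre product over $G/N$ of the groups $G/N_{r'}$, we may assume that $N$ is an $r$-group. Then $G$ is the fibre product of $G/N$ and $P\rtimes H$ over $(P/N)\rtimes H$. By duality, $\beta$ gives an equivariant isomorphism $P\to P^*$ lifting the map induced by $w$ on $P/N$. To extend it to $P\rtimes H$ is to choose a complement to $P^*$ that maps onto $w(H)$. By the Schur--Zassenhaus theorem, such a complement exists and is unique up to conjugation by $N^*$.
\end{proof}

\begin{proposition}\label{criterion}
Let $K\trianglelefteq G$, let $w:G/K\to G^*/K^*$ be an isomorphism, and let $\beta:\Lambda^K\to(\Lambda^K)^*$ be a $w$-equivariant isomorphism that agrees with $w$ on $\Lambda[K]$. Suppose that for each $V\in\mathcal V$ there are $T_V\trianglelefteq G$ containing $KC_V$, with $T_V/C_V$ abelian, and a local pair $(w_V,\theta_V)$ for $\Lambda_V$ such that
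\begin{enumerate}
\item[(i)] $w$ and $w_V$ induce the same isomorphism $G/T_V\to G^*/T_V^*$; and
\item[(ii)] $\beta$ and $w_V$ agree on $\Lambda[C_V]$.
\end{enumerate}
Then $G\cong G^*$.
\end{proposition}

\begin{proof}
Note that $K'\le C_V$, so $\Lambda[C_V]\le\Lambda^K=\Lambda(G/K')$. By Proposition \ref{extend}, $w$ lifts to an isomorphism $w_1:G/K'\to G^*/(K^*)'$ inducing $\beta$.

The subgroup $C_V$ is the kernel of the image of $\Lambda[C_V]$ in $\wh{T_V}$. So by (i) and (ii), $w_1$ induces an isomorphism $G/C_V\to G^*/C_V^*$. By the uniqueness in Proposition \ref{extend}, this differs from $w_V$ by an inner automorphism. Hence a translate of $\theta_V$ is $w_1$-equivariant.

Use these translates on the isotypic parts not centralised by $K$, and use $\beta$ on $\Lambda^K$. We obtain a $w_1$-equivariant isomorphism $\Lambda\to\Lambda^*$ that agrees with $w_1$ on $\Lambda[K']$. By \eqref{gaschutz}, $K'$ lies in the abelian group $F(G)$, so Proposition \ref{extend} applies once more.
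\end{proof}

The next result allows us to check (ii) on socles.

\begin{proposition}\label{socle}
Let $E\in\mathcal V$, and let $w:G/C_E\to G^*/C_E^*$ be an isomorphism.
\begin{enumerate}
\item[(i)] Two $w$-equivariant admissible isomorphisms on a submodule $L\le\Lambda_E$ that agree on $\soc L$ are equal.
\item[(ii)] Let $|G|$ be odd, and let $\beta$ be a $w$-equivariant admissible isomorphism on $\Sigma_E$. Then $\beta$ extends to a $w$-equivariant isomorphism on $\Lambda_E$ that takes each submodule $L$ to $L^*$, and that extends every $w$-equivariant admissible isomorphism on $L$ agreeing with $\beta$ on $\soc L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ have exponent $r$. In (i), the two maps differ by some $\gamma\in\Gamma(L)$ commuting with $G$. It is trivial on the socle, so its order is a power of $r$. For $\lambda\in L$ there is $x\in G/C_E$ with $\gamma\lambda=x\lambda$, and then $\gamma^n\lambda=x^n\lambda$ for all $n$. So the order of $\gamma$ is also prime to $r$.

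In (ii), suppose first that $\Sigma_E$ is reducible. It is then rigid by Proposition \ref{dichotomy}, so $\beta$ is the restriction of $\theta$ for some local pair $(w',\theta)$ for $\Lambda_E$. Faithfulness on $\Sigma_E$ gives $w'=w$, and $\theta$ has the required properties by (i).

If $\Sigma_E$ is irreducible, then $\Lambda_E$ and $\Lambda_E^*$ are uniserial and are isomorphic via $w$, and every isomorphism between submodules extends. Among the admissible isomorphisms in question, extend the one with the largest domain, and use (i).
\end{proof}

\section{Proof of the Main Theorem}

We require one more result, which carries admissibility from a normal subgroup to a larger one. Note that every submodule of $\wh D$ of prime exponent is now semisimple.

\begin{proposition}\label{exchange}
Let $C\trianglelefteq G$, and let $W\le\wh C$ be rigid of exponent $p$ with $C_G(W)=C$. Let $D\trianglelefteq G$ and $L\le\soc\wh D$, and suppose that $W$ and $L$ both restrict injectively to $D_0=C\cap D$. Let $\beta$ be an admissible isomorphism on $\soc\wh{D_0}$, and let $(w,\beta|_W)$ be the corresponding local pair. Then in $\wh D$ we have
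\[
\lambda+\tau\sim\beta\lambda+w\tau\qquad\text{for all }\lambda\in L\text{ and }\tau\in\wh{D/D_0}.
\]
\end{proposition}

\begin{proof}
Here $w$ acts on $D/D_0\cong DC/C$, which is a $p'$-group. Factoring out the kernel of $W+L$ in $D_0$, we may assume that $D_0=A\times B$ is abelian, with $\wh A=W+L_p$ and $\wh B=L_{p'}$. Put $\chi=\lambda_{p'}$.

Write $\wh A=W\oplus L'$, let $\lambda'$ be the component of $\lambda_p$ in $L'$, and let $\psi\in W$ be regular. Proposition \ref{grading}(ii), applied to $\psi+\lambda'+\chi$, gives $\theta$ and $z$ with
\[
\theta(\psi+\lambda')=\beta(\psi+\lambda'),\qquad 0\ne z\in e_\chi M_\theta e_{\beta\chi}\subseteq M_\theta .
\]
As $\theta$ is admissible, it agrees with $\beta$ on $\psi$ and on $\lambda'$. It therefore agrees with $\beta$ on $W$ and on $\lambda_p$.

Let $D_1$ be the kernel of $L$ in $D$, and put $A_1=D_0\cap D_1\le A$ and $X=D_1/A_1$. Then
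\[
D/A_1=A/A_1\times B\times X,\qquad X\cong D/D_0 ,
\]
and we also regard $X$ as a normal subgroup of $G/A$. It acts faithfully on $W$ and trivially on $L_p$, so $\theta x=w(x)\theta$ for $x\in X$. Hence $xz$ and $zw(x)$ both lie in $M_{\theta x^{-1}}$, and these summands are distinct for distinct $x$. The sums $\sum_{x\in X}x$ and $\sum_{x\in X}w(x)$ are the same central element of $k[G/A]$. Multiplying by $z$ and comparing components gives $xz=zw(x)$ for every $x\in X$. Therefore
\[
e_\tau z=ze_{w\tau}\ne0 .
\]

Now apply Proposition \ref{grading} to $G/A_1$, with the subgroups $A/A_1$ and $B\times X$. As $X$ centralises $A/A_1$, the element $e_\tau z$ lies in the summand indexed by the map that $\theta$ induces on $A/A_1$. So $\lambda_p+\chi+\tau\sim\theta\lambda_p+\beta\chi+w\tau$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for odd order]
We verify the hypotheses of Proposition \ref{criterion}. Take $T_V$, $W_V$, $K$ and $W$ as in Proposition \ref{family}. Let $C_1,\dots,C_n$ be the centralisers of the non-zero primary parts of $W$, so that $\bigcap_jC_j=K$. By Proposition \ref{family} and semisimplicity, the $j$-th primary part is the isomorphic image of a submodule $W^{(j)}\le\wh{C_j}$. Corollary \ref{frame} gives an isomorphism $w:G/K\to G^*/K^*$ and a $w$-equivariant admissible isomorphism $\beta_K$ on $\soc\wh K$. By rigidity, $w$ induces an isomorphism on each $G/C_j$ that belongs to a local pair for $W^{(j)}$.

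Let $D\trianglelefteq G$ contain $K$, and put $D_j=D\cap C_{j+1}\cap\dots\cap C_n$, so that $D_0=K$ and $D_n=D$. Starting from $\beta_K$, we construct a $w$-equivariant admissible isomorphism on each $\soc\wh{D_j}$. Write
\[
\soc\wh{D_j}=L\oplus\soc\wh{D_j/D_{j-1}} .
\]
Use the preceding map on $L$, which restricts injectively to $D_{j-1}$, and use $w$ on the second summand. The result is admissible by Proposition \ref{exchange}, applied with $W^{(j)}$. Call the final map $\beta_D$.

If $D$ is the centraliser of a submodule of $\soc\wh D$, then equivariance gives $w(D/K)=D^*/K^*$. In this case the following hold for each irreducible $U\le\wh D$.
\begin{enumerate}
\item[(a)] If $U$ is non-trivial on $K$, then $\beta_D:U\to U^*$ is the map inducing $\beta_K$ on restriction.
\item[(b)] If $U$ is trivial on $K$ and $w(U)=U^*$, then $\beta_D=w$ on $U$.
\end{enumerate}
Both follow by restricting to the first $D_j$ on which $U$ is non-trivial.

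On each isotypic part $\Lambda_E$ of $\Lambda^K$, let $\beta$ be the extension of $\beta_{C_E}|_{\Sigma_E}$ given by Proposition \ref{socle}(ii). By Corollary \ref{pair}(ii), $w$ is admissible on $\Lambda_E[C_j]$. It agrees with $\beta$ on the socle of this module by (b), and hence on all of it. Thus $\beta=w$ on $\Lambda[K]=\sum_j\Lambda[C_j]$. In particular, $w(U)=U^*$ for every submodule $U\le\Lambda[K]$.

Now fix $V\in\mathcal V$ and put $T=T_V$. By (a) and (b), applied to each irreducible submodule, $\beta$ induces $\beta_T$ on the image of $\Sigma^T$ in $\wh T$. So it is admissible there. The exponent of $W_V$ is prime to $|G:T|$, so we may regard $W_V$ as a submodule of $\Sigma^T$. Choose a local pair $(w_V,\theta_V)$ for $\Lambda_V$.

If $V$ is rigid, translate the pair so that $\theta_V=\beta$ on $V$. Then $w_V$ is induced by $w$, and conditions (i) and (ii) of Proposition \ref{criterion} hold because $K\le C_V=T$.

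If $V$ is not rigid, then $w_V$ and $\beta$ are both admissible on the rigid module $W_V\le\wh{T/C_V}$. Translate the pair so that they agree there. As $G/T$ acts faithfully on $W_V$, condition (i) follows. Write
\[
\Sigma[C_V]=\Sigma[T]\oplus W_V\oplus L .
\]
On $\Sigma[T]$ we have $w_V=w=\beta$. Let $\psi\in W_V$ be regular and let $\lambda\in L$. The characters $w_V(\psi+\lambda)$ and $\beta(\psi+\lambda)$ of $T^*$ are both related to $\psi+\lambda$. So they are conjugate under an element fixing $\beta\psi$. Such an element lies in $T^*$, whence $w_V\lambda=\beta\lambda$. Thus $w_V=\beta$ on $\Sigma[C_V]$. Both maps are $w$-equivariant on $\Lambda[C_V]\le\Lambda^T$ and $w_V$ is admissible on each isotypic part, so condition (ii) follows from Proposition \ref{socle}(ii). Hence $G\cong G^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for derived length at most three]
Put $K=G'$ and $T_V=KC_V$. Then $T_V/C_V$ is abelian, since $G''\le F(G)\le C_V$. The class sums identify $G/K$ with $G^*/K^*$; call this identification $w$. By Corollary \ref{pair}(ii), every local pair for $\Lambda_V$ satisfies condition (i) of Proposition \ref{criterion}.

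We have $\Lambda^K=\Lambda[K]\oplus\bigoplus_E\Lambda_E$, where $E$ runs over the isomorphism classes in $\mathcal V$ that are centralised by $K$ but not by $G$. The second summand embeds in $\wh K$. Each $\Sigma_E$ is a vector space over the field generated by the action of the abelian group $G/K$, and its submodules are its subspaces. If its dimension is at least two, then $\Gamma(\Sigma_E)$ preserves all lines and so consists of scalars.

Choose non-zero $\lambda_E\in\Sigma_E$, and choose $\lambda_E^*\in\Sigma_E^*$ with $\sum\lambda_E\sim\sum\lambda_E^*$ in $\wh K$. Translating a local pair, we obtain a $w$-equivariant admissible isomorphism $\beta$ on each $\Lambda_E$ with $\beta\lambda_E=\lambda_E^*$. Put $\beta=w$ on $\Lambda[K]$.

We claim that $\nu\sim\beta\nu$ for every $\nu=\sum\nu_E\in\bigoplus\Sigma_E$ such that $\nu_E\in\{0,\lambda_E\}$ whenever $\Sigma_E$ has dimension one. Indeed, pass from $\sum\lambda_E$ to $\nu$ one prime at a time, using Corollary \ref{linear}. The admissible map $\theta$ at each step takes the relevant $\lambda_E$ to $\beta\lambda_E$. It therefore equals $\beta$ on those $\Sigma_E$ of dimension at least two, and the claim follows.

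Given $V\in\mathcal V$, choose such a $\nu\in\Lambda[C_V]$ with $\nu_E\ne0$ whenever $\Sigma_E[C_V]\ne0$. For a local pair $(w_V,\theta_V)$ we also have $\nu\sim w_V\nu$, so we may translate it to obtain $w_V\nu=\beta\nu$. On each non-zero $\Sigma_E[C_V]$, the map $\beta^{-1}w_V$ is linear, preserves all lines and fixes a non-zero vector. It is therefore the identity, and $w_V=\beta$ on $\Lambda_E[C_V]$ by Proposition \ref{socle}(i). On the remaining summand $\Lambda[T_V]$ of $\Lambda[C_V]$, both maps equal $w$. So condition (ii) holds, and $G\cong G^*$.
\end{proof}

\end{document}
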